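\documentclass[reqno]{amsart}
\usepackage{enumerate, amssymb, mathtools}
\usepackage[colorlinks]{hyperref}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\define}{\mathrel{:=}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dvol}{\,\operatorname{dvol}}
\newcommand{\CIc}{{\mathcal C}^{\infty}_{\mathrm{c}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[Regularity for mixed problems]{A short proof of regularity for
  mixed Dirichlet/Robin problems on manifolds with bounded geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the regularity theorem of Gro{\ss}e and
Nistor for second order systems with the strong Legendre condition and
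mixed Dirichlet/Robin boundary conditions on a \emph{manifold with
  boundary and bounded geometry}. We first move the Robin operator
into the principal part of the system, where it becomes skew-Hermitian
and does not affect coercivity. We then obtain a uniform local estimate
of every order by one induction that starts from the energy
inequality. Summing over charts gives the theorem. The proof uses no
compactness, no well-posedness result, and no Shapiro-Lopatinski
condition. The uniform Shapiro-Lopatinski estimate for these problems
follows as a corollary.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper gives an elementary proof of the main regularity result of
Gro{\ss}e and Nistor \cite[Theorem~1.1]{GN}. That result states that
weak solutions of mixed Dirichlet/Robin problems gain the expected
number of derivatives, globally, on \emph{manifolds with boundary and
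  bounded geometry}. The regularity theory of \cite{GN} underlies the
well-posedness results of Ammann, Gro{\ss}e, and Nistor \cite{AGN3}.
See also the thesis of Lyko \cite{Lyko} for its relation to uniform
K-homology. For bounded domains the theory is classical, and we refer
to \cite{CDN, McLean, Nirenberg}.

The proof in \cite{GN} has several stages. Nirenberg's method, applied
to the flows of a generating family of vector fields, shows that
well-posed problems are regular. This is used to verify the
Shapiro-Lopatinski condition for the Robin model problem, which gives
regularity for each local problem and for each limit of local
problems. The Arzel\`a-Ascoli theorem and an argument by contradiction
make the local constants uniform. A partition of unity and commutator
estimates then give the global result.

We replace these stages with \emph{one identity and one induction}.

\subsubsection*{Removing the boundary integrals}
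The Robin condition contains a first order tangential operator $Q$. In
Section~\ref{sec.variational}, we write its boundary integral as an
interior integral. The hypothesis on $Q$ says exactly that the
resulting change of the principal coefficients is skew-Hermitian, so
the strong Legendre condition survives with the same constant. If one
keeps the boundary integral and follows the textbook difference
quotient method, one has to estimate $Q$ and its difference quotients
from $H^{1/2}$ to $H^{-1/2}$ and to prove a G{\aa}rding inequality by
interpolating traces. The identity makes all of this unnecessary.

The device is known. It is the classical way of viewing a scalar
oblique derivative problem as a conormal problem; see
\cite[Chapter~7]{Folland} and, for a recent use, \cite{Mourgoglou}.
Grubb \cite{Grubb} studied the representation of boundary conditions
for systems by sesquilinear forms.

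\subsubsection*{Induction from the energy inequality}
Once the boundary integrals are gone, a tangential difference quotient
of a solution solves a problem of the same kind, with data having one
derivative fewer. In Section~\ref{sec.local}, we apply the induction
hypothesis to this quotient. The induction starts from Caccioppoli's
inequality, so the $H^2$-estimate needs no separate proof. The
difference quotients and the recovery of the normal derivative from
the equation are due to Nirenberg \cite{Nirenberg}. The constants
depend only on bounds for the coefficients and on the coercivity
constant. Hence the local estimates are uniform and can simply be
added.

\medskip

To state the result, let $(M,g)$ be an $n$-dimensional manifold with
boundary and bounded geometry, and let $E \to M$ be a Hermitian vector
bundle of rank $N$ with bounded geometry. Let $E\vert_{\pa M} = F_0
\oplus F_1$ be an orthogonal decomposition into smooth subbundles,
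with projections $e_0$ and $e_1$. Let $a$ be a sesquilinear form on
$T^*M \otimes E$, and let $Q_1$ and $Q$ be first order differential
operators on $E \to M$ and on $E\vert_{\pa M} \to \pa M$,
respectively. We put
\begin{equation*}
  B(u,v) \define \int_M \big[ a(\nabla u, \nabla v) + (Q_1 u, v) \big]
  \dvol_g + \int_{\pa M} (Qu, v) \dvol_{\pa g}.
\end{equation*}
Let $P$ be the operator in divergence form that $B$ defines in the
interior, and let $\pa_\nu^a$ be the outward conormal derivative of
$a$. We consider the problem
\begin{equation}\label{eq.mixed}
  \left\{ \begin{aligned} Pu &= f && \text{in } M\\
    e_0 u &= h_0 && \text{on } \pa M\\
    e_1 (\pa_\nu^a u + Qu) &= h_1 && \text{on } \pa M
  \end{aligned} \right.
\end{equation}
in its variational sense, recalled in Definition~\ref{def.weak}.

\begin{theorem}\label{thm.main}
Let $\ell \geq 1$ be an integer and assume the following.
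\begin{enumerate}[(i)]
\item The form $a$ and the coefficients of $Q$ are in
  $W^{\ell,\infty}$, the coefficients of $Q_1$ are in
  $W^{\ell-1,\infty}$, and $e_0$ is in $W^{\ell+1,\infty}$.
\item There is $c > 0$ with $\Re a(\xi,\xi) \geq c|\xi|^2$ for all
  $\xi \in T^*M \otimes E$ (the strong Legendre condition).
\item $Q + Q^*$ has order zero.
\end{enumerate}
Let $u \in H^1(M;E)$ solve \eqref{eq.mixed} with $f \in
H^{\ell-1}(M;E)$, $h_0 \in H^{\ell+1/2}(\pa M;F_0)$, and $h_1 \in
H^{\ell-1/2}(\pa M;F_1)$. Then $u \in H^{\ell+1}(M;E)$ and
\begin{equation*}
  \|u\|_{H^{\ell+1}} \leq C \big( \|f\|_{H^{\ell-1}} +
  \|h_0\|_{H^{\ell+1/2}} + \|h_1\|_{H^{\ell-1/2}} + \|u\|_{L^2} \big),
\end{equation*}
where $C$ depends only on $M$, $E$, $\ell$, $c$, and bounds for the
norms in (i).
\end{theorem}

This contains \cite[Theorem~1.1]{GN}, whose case $\ell = 0$ is
trivial. There, all coefficients are in $W^{\ell+1,\infty}$, the last
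norm is $\|u\|_{H^1}$, and $Q$ acts only on $F_1$. Such a $Q$ is
covered by extending it by zero on $F_0$. The bound on $e_0$ expresses
that the decomposition $F_0 \oplus F_1$ has bounded geometry. It is in
force in \cite{GN}, where $e_0$ is one of the boundary operators whose
coefficients are bounded, and it cannot be dropped
(Subsection~\ref{ssec.example}). For well-posed problems, coefficients
in $W^{\ell,\infty}$ appear already in \cite[Section~7]{GN} and
\cite{AGN3}. We neither use nor reprove the characterization of
general regular problems in \cite[Section~6]{GN}.

\subsubsection*{Contents of the paper}
Section~\ref{sec.background} states the two results that we quote: the
existence of a uniform atlas and the trace theorem.
Section~\ref{sec.variational} writes the problem in a chart without
boundary integrals, and Section~\ref{sec.local} proves the local
estimate. Section~\ref{sec.global} adds up the local estimates and
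ends with a corollary and an example.

\section{Background material and notation}\label{sec.background}

\subsection{Bounded geometry and Sobolev spaces}
A Riemannian manifold without boundary has \emph{bounded geometry} if
its injectivity radius is positive and its curvature is bounded
together with all covariant derivatives. A manifold \emph{with
  boundary} and bounded geometry is a closed smooth domain in such a
manifold whose boundary has a tubular neighborhood of uniform width
and a second fundamental form that is bounded together with all
covariant derivatives \cite{AGN1, Schick}. The bundle $E$ has
\emph{bounded geometry} if it carries a metric connection $\nabla$
whose curvature is bounded in the same sense.

The spaces $H^k$ and $W^{k,\infty}$ of integer order are defined using
$\nabla$. The spaces $H^s(\pa M;E)$ are those of \cite{GS}, and
$H^s(\pa M;F_j)$ is the subspace of sections with values in $F_j$.

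We write $x = (x',x_n) \in \RR^n$ and let $B_r^n \subset \RR^n$ be the
open ball of radius $r$ about $0$. Throughout, $(\Omega_r, \Sigma_r)$
denotes one of the two pairs
\begin{equation*}
  \big(B_r^{n-1} \times [0,r),\ B_r^{n-1} \times \{0\}\big) \qquad
  \text{or} \qquad (B_r^n,\ \varnothing).
\end{equation*}
A function with compact support in $\Omega_r$ need not vanish on
$\Sigma_r$.

\begin{proposition}[Uniform atlas]\label{prop.atlas}
For every sufficiently small $\rho > 0$, there is a countable family of
charts $\kappa_\gamma \colon \Omega_{2r_\gamma} \to U_\gamma \subset
M$, with orthonormal frames of $E$ over $U_\gamma$, having the
following properties.
\begin{enumerate}[(i)]
\item Either $\kappa_\gamma$ is a Fermi chart centered on $\pa M$ and
  $r_\gamma = \rho$, or it is a geodesic normal chart disjoint from
  $\pa M$ and $r_\gamma = \rho/2$. In the first case, the frame is
  parallel along the geodesics of $\pa M$ issuing from the center.
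\item The sets $U_\gamma' \define \kappa_\gamma(\Omega_{r_\gamma})$
  cover $M$, and the number of sets $U_\gamma$ containing a point is
  bounded independently of that point.
\item The matrices $(g_{ij})$ and $(g^{ij})$ and the connection
  matrices of $E$ are bounded, with all their derivatives, uniformly
  in $\gamma$.
\end{enumerate}
\end{proposition}

The bounds in (iii) are proved in \cite[Theorem~2.5]{Schick} and, for
the synchronous frames of $E$, in \cite[Section~5]{GS}. As centers, one
takes a maximal $\rho$-separated subset of $\pa M$ and a maximal
$\rho/2$-separated subset of $\{\dist(\cdot,\pa M) \geq \rho\}$. Then
(ii) follows from maximality and a comparison of volumes.

\begin{proposition}[{Trace theorem \cite[Sections~4 and~5]{GS}}]
\label{prop.trace}
For each integer $k \geq 1$, the restriction $H^k(M;E) \to
H^{k-1/2}(\pa M;E)$ is bounded and has a bounded right inverse.
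\end{proposition}

\subsection{Weak solutions}
As in \cite[Section~4]{GN}, the Robin condition for a section of class
$H^1$ is understood through Green's formula.

\begin{definition}\label{def.weak}
A section $u \in H^1(M;E)$ \emph{solves} \eqref{eq.mixed} if $e_0 u =
h_0$ on $\pa M$ and
\begin{equation}\label{eq.weak}
  B(u,v) = \int_M (f,v) \dvol_g + \int_{\pa M} (h_1,v) \dvol_{\pa g}
\end{equation}
for all $v \in \CIc(M;E)$ with $e_0 v = 0$ on $\pa M$.
\end{definition}

Here the boundary integral of $(Qu,v)$ means that of $(u,Q^*v)$. For
fixed $v$, it depends continuously on $u \in H^1$.

\section{Variational boundary conditions without boundary integrals}
\label{sec.variational}

For a function $u$ with values in $\CC^N$, we write $du = (\pa_1 u,
\ldots, \pa_n u) \in (\CC^N)^n$. In coordinates, all inner products
and adjoints are the Euclidean ones. Sums over $j < n$ start at $j =
1$.

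\subsection{The Robin operator as a skew-Hermitian form}
In the following lemma, $\Omega_R$ is a half cylinder.

\begin{lemma}\label{lemma.skew}
Let $L = \sum_{j<n} q_j \pa_j + q_0$, where the $q_j$ are Lipschitz $N
\times N$ matrix functions of $x'$ and $q_1, \ldots, q_{n-1}$ are
Hermitian. Put
\begin{equation*}
  \sigma(\xi,\eta) \define \sum_{j<n} \big[ (q_j \xi_n, \eta_j) - (q_j
    \xi_j, \eta_n) \big], \qquad p \define \sum_{j<n} \pa_j q_j - q_0.
\end{equation*}
Then $\Re \sigma(\xi,\xi) = 0$ for all $\xi \in (\CC^N)^n$. Moreover,
for $u, w \in H^1(\Omega_R)^N$ and $v \in \CIc(\Omega_R)^N$,
\begin{equation*}
  \int_{\Sigma_R} (Lu - w, v)\, dx' = \int_{\Omega_R} \big[
    \sigma(du,dv) + (w - q_0 u, \pa_n v) + (\pa_n w + p\, \pa_n u, v)
    \big]\, dx.
\end{equation*}
\end{lemma}

\begin{proof}
The numbers $(q_j \xi_n, \xi_j)$ and $(q_j \xi_j, \xi_n)$ are complex
conjugate, which gives the first assertion. For the second, we may
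assume by continuity that $u$ and $w$ are smooth. Since $L$ commutes
with $\pa_n$, the left hand side equals
\begin{equation*}
  - \int_{\Omega_R} \pa_n (Lu - w, v)\, dx = \int_{\Omega_R} \big[ (w
    - Lu, \pa_n v) + (\pa_n w - L \pa_n u, v) \big]\, dx.
\end{equation*}
It remains to integrate by parts in the tangential directions:
\begin{equation*}
  - \int_{\Omega_R} (L \pa_n u, v)\, dx = \int_{\Omega_R} \Big[
    \sum_{j<n} (q_j \pa_n u, \pa_j v) + (p\, \pa_n u, v) \Big]\, dx.
  \qedhere
\end{equation*}
\end{proof}

\subsection{The problem in a chart}
Given a subspace $F \subset \CC^N$, let
\begin{equation*}
  V(\Omega_R) \define \{ u \in H^1(\Omega_R)^N \mid u\vert_{\Sigma_R}
  \text{ takes values in } F \},
\end{equation*}
and let $V_c(\Omega_R)$ consist of its compactly supported
elements. Our local problems have the form
\begin{equation}\label{eq.local}
  \int_{\Omega_R} \big[ (A\, du + Su + G, dv) + (Tu + G_0, v) \big]\,
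  dx = 0 \quad \text{for all } v \in V_c(\Omega_R).
\end{equation}
Here $A = (A_{ij})$ and $S$ are matrix functions of sizes $nN \times
nN$ and $nN \times N$, and $T$ is an $N \times N$ system of first
order operators. The data are $G = (G_1, \ldots, G_n)$ and $G_0$.

\begin{definition}
Let $\ell \geq 0$ and $\ell' \define \max(\ell-1,0)$. We call
$(A,S,T)$ \emph{$(\ell,\Lambda)$-admissible} if $\Re (A\xi,\xi) \geq
\Lambda^{-1} |\xi|^2$ for all $\xi$, and $\Lambda$ bounds the
$W^{\ell,\infty}$-norms of $A$ and $S$ and the
$W^{\ell',\infty}$-norms of the coefficients of $T$.
\end{definition}

\begin{proposition}\label{prop.chart}
In the setting of Theorem~\ref{thm.main}, let $w_0 \in
H^{\ell+1}(M;E)$ and $w_1 \in H^{\ell}(M;E)$ extend $h_0$ and $h_1$.
Fix an atlas as in Proposition~\ref{prop.atlas} with $4\rho \|\nabla
e_0\|_{L^\infty} \leq 1$. Then each $U_\gamma$ carries a frame of $E$
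in which $u - w_0$ belongs to $V(\Omega_R)$, for $R = 2r_\gamma$ and a
suitable $F$, and solves a problem \eqref{eq.local} with
$(\ell,\Lambda)$-admissible coefficients and
\begin{equation*}
  \|G\|_{H^\ell} + \|G_0\|_{H^{\ell-1}} \leq C \big(
  \|f\|_{H^{\ell-1}(U_\gamma)} + \|w_0\|_{H^{\ell+1}(U_\gamma)} +
  \|w_1\|_{H^{\ell}(U_\gamma)} \big).
\end{equation*}
The constants $\Lambda$ and $C$ do not depend on $\gamma$. The Sobolev
norms of order at most $\ell+1$ in these frames are equivalent to the
covariant ones, uniformly in $\gamma$.
\end{proposition}

\begin{proof}
All bounds below are uniform in $\gamma$. In an interior chart, we keep
the frame of Proposition~\ref{prop.atlas}. In a Fermi chart, that
frame is parallel along radial geodesics of $\pa M$, so $|e_0(x') -
e_0(0)| \leq 1/2$. We change it by the matrix (compare
\cite[Section~I.4.6]{Kato})
\begin{equation*}
  \Phi \define e_0(x') e_0(0) + e_1(x') e_1(0) = 1 + \big(e_0(x') -
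  e_0(0)\big) \big(e_0(0) - e_1(0)\big).
\end{equation*}
Since $|\Phi - 1| \leq 1/2$, both $\Phi$ and $\Phi^{-1}$ are bounded
in $W^{\ell+1,\infty}$. This gives the equivalence of norms. Since
$e_0(x') \Phi = \Phi e_0(0)$, in the new frame the condition $e_0 v =
0$ says that $v$ takes values in the fixed subspace $F \define \ker
e_0(0)$.

We now write out \eqref{eq.weak} for $v$ supported in the chart. We
have $\nabla u = du + \Gamma u$, with $\Gamma$ bounded in
$W^{\ell,\infty}$, and
\begin{equation*}
  a(\nabla u, \nabla v) \dvol_g = \big( A_0 (du + \Gamma u), dv +
  \Gamma v \big)\, dx.
\end{equation*}
Here $A_0$ is bounded in $W^{\ell,\infty}$ and has uniformly positive
real part. Thus the interior integrals of \eqref{eq.weak}, collected
on the left, have the form of the left hand side of \eqref{eq.local}.
The coefficients are admissible, $G = 0$, and $\|G_0\|_{H^{\ell-1}}
\leq C \|f\|_{H^{\ell-1}(U_\gamma)}$.

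In a Fermi chart, there are also the boundary integrals. We absorb the
Gram matrix of the frame on $\Sigma_R$ and the boundary density, which
are functions of $x'$, into the coefficients and into $w_1$. This
gives
\begin{equation*}
  \int_{\pa M} (Qu - h_1, v) \dvol_{\pa g} = \int_{\Sigma_R} (Lu - w,
  v)\, dx', \qquad L = \sum_{j<n} q_j \pa_j + q_0,
\end{equation*}
with $q_j(x')$ bounded in $W^{\ell,\infty}$ and $\|w\|_{H^\ell} \leq C
\|w_1\|_{H^\ell(U_\gamma)}$. In the same way, $Q + Q^*$ corresponds to
$L + L^*$, whose first order part is $\sum_{j<n} (q_j - q_j^*)
\pa_j$. By assumption (iii) of the theorem, $q_1, \ldots, q_{n-1}$ are
therefore Hermitian, and Lemma~\ref{lemma.skew} applies. It adds
$\sigma$ to $A_0$, $-q_0$ to the last block of $S$, $p\,\pa_n$ to $T$,
$w$ to $G_n$, and $\pa_n w$ to $G_0$. The coefficients remain
admissible because $\Re \sigma(\xi,\xi) = 0$ and $p$ is bounded in
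$W^{\ell-1,\infty}$.

Thus $u$ satisfies \eqref{eq.local} for smooth $v \in V_c(\Omega_R)$,
and by density for all $v \in V_c(\Omega_R)$. Finally, $u - w_0$ lies
in $V(\Omega_R)$ and satisfies the same equation with data $G + A\,
dw_0 + S w_0$ and $G_0 + T w_0$.
\end{proof}

\section{Uniform regularity estimates for the local problems}
\label{sec.local}

The next proposition treats boundary charts and interior charts
together.

\begin{proposition}\label{prop.local}
Let $\ell \geq 0$ and $0 < r < R$. Let $u \in V(\Omega_R)$ solve
\eqref{eq.local} with $(\ell,\Lambda)$-admissible coefficients, and
assume that
\begin{equation*}
  K \define \|u\|_{L^2(\Omega_R)} + \|G\|_{H^\ell(\Omega_R)} +
  \|G_0\|_{H^{\ell'}(\Omega_R)} < \infty.
\end{equation*}
Then $u \in H^{\ell+1}(\Omega_r)^N$ and $\|u\|_{H^{\ell+1}(\Omega_r)}
\leq CK$, where $C$ depends only on $n$, $N$, $\ell$, $r$, $R$, and
$\Lambda$.
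\end{proposition}

\begin{proof}
We use induction on $\ell$, for all pairs of radii at once. For $\ell
= 0$, choose a real $\chi \in \CIc(\Omega_R)$ with $\chi = 1$ on
$\Omega_r$. Taking $v = \chi^2 u$ in \eqref{eq.local} and passing to
real parts gives
\begin{equation*}
  \Lambda^{-1} \|\chi\, du\|_{L^2}^2 \leq CK \big( \|\chi\, du\|_{L^2}
  + K \big),
\end{equation*}
and hence $\|\chi\, du\|_{L^2} \leq CK$.

Let $\ell \geq 1$ and fix $r < s < t < R$. The case $\ell-1$ gives
$\|u\|_{H^\ell(\Omega_t)} \leq CK$. On $\Omega_t$, we may therefore
include $Su$ in $G$ and $Tu$ in $G_0$. That is, we may assume that $S
= 0$, $T = 0$, and
\begin{equation}\label{eq.known}
  \|u\|_{H^\ell(\Omega_t)} + \|G\|_{H^\ell(\Omega_t)} +
  \|G_0\|_{H^{\ell-1}(\Omega_t)} \leq CK.
\end{equation}

\emph{Tangential derivatives.} Fix $j < n$ and $0 < \epsilon < t -
s$. Let $\tau_\theta \phi$ denote $\phi$ with $x_j$ replaced by $x_j +
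\theta$, and put
\begin{equation*}
  \delta \define \frac{\tau_\epsilon - 1}{\epsilon}, \qquad \mu \define
  \frac{1}{\epsilon} \int_0^\epsilon \tau_\theta\, d\theta, \qquad
  \text{so that} \quad \delta = \pa_j \mu = \mu\, \pa_j.
\end{equation*}
The operators $\tau_\epsilon$ and $\mu$, acting from functions on
$\Omega_t$ to functions on $\Omega_s$, do not increase any $H^k$- or
$W^{k,\infty}$-norm. Since $F$ is constant, $\delta u \in
V(\Omega_s)$. For $v \in V_c(\Omega_s)$, we test \eqref{eq.local} with
$(\tau_{-\epsilon} v - v)/\epsilon \in V_c(\Omega_t)$. Using
\begin{equation*}
  \delta (A\, du) = A\, d(\delta u) + (\delta A)\, \tau_\epsilon du,
  \qquad \int (\delta G_0, v)\, dx = - \int (\mu G_0, \pa_j v)\, dx,
\end{equation*}
we obtain
\begin{equation*}
  \int_{\Omega_s} \big( A\, d(\delta u) + G', dv \big)\, dx = 0, \qquad
  G' \define (\delta A)\, \tau_\epsilon du + \delta G - dx_j \otimes
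  \mu G_0.
\end{equation*}
This is again a problem of the form \eqref{eq.local}. By
\eqref{eq.known}, we have $\|\delta u\|_{L^2(\Omega_s)} +
\|G'\|_{H^{\ell-1}(\Omega_s)} \leq CK$, uniformly in $\epsilon$. The
case $\ell-1$, applied to $\delta u$, gives $\|\delta
u\|_{H^\ell(\Omega_r)} \leq CK$. Since $\delta u \to \pa_j u$ in
$L^2(\Omega_r)$ as $\epsilon \to 0$, we conclude that
\begin{equation}\label{eq.tangential}
  \pa_j u \in H^\ell(\Omega_r)^N, \qquad \|\pa_j
  u\|_{H^\ell(\Omega_r)} \leq CK \qquad (j < n).
\end{equation}

\emph{The normal derivative.} We work on $\Omega_r$ and put $W \define
A\, du + G$. By \eqref{eq.known} and \eqref{eq.tangential}, the
function $W$ and its derivatives $\pa_j W$, $j < n$, have
$H^{\ell-1}$-norm at most $CK$. Equation \eqref{eq.local} gives, in
the sense of distributions,
\begin{equation*}
  \pa_n W_n = G_0 - \sum_{j<n} \pa_j W_j,
\end{equation*}
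so $\|W_n\|_{H^\ell} \leq CK$. The block $A_{nn}$ has real part at
least $\Lambda^{-1}$. Hence it is invertible and
$\|A_{nn}^{-1}\|_{W^{\ell,\infty}} \leq C$. Therefore
\begin{equation*}
  \pa_n u = A_{nn}^{-1} \Big( W_n - G_n - \sum_{j<n} A_{nj} \pa_j u
  \Big)
\end{equation*}
has $H^\ell$-norm at most $CK$. Together with \eqref{eq.tangential},
this completes the induction.
\end{proof}

\section{Global regularity}\label{sec.global}

\subsection{Mixed Dirichlet/Robin problems}
We can now prove the theorem of the Introduction.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
By Proposition~\ref{prop.trace}, we can choose the extensions $w_0$
and $w_1$ of Proposition~\ref{prop.chart} with $\|w_0\|_{H^{\ell+1}}
\leq C \|h_0\|_{H^{\ell+1/2}}$ and $\|w_1\|_{H^{\ell}} \leq C
\|h_1\|_{H^{\ell-1/2}}$. In each chart, we apply
Proposition~\ref{prop.local} to $u - w_0$, with radii $r_\gamma$ and
$2r_\gamma$. This gives
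\begin{equation*}
  \|u\|_{H^{\ell+1}(U_\gamma')}^2 \leq C \big( \|u\|_{L^2(U_\gamma)}^2
  + \|f\|_{H^{\ell-1}(U_\gamma)}^2 + \|w_0\|_{H^{\ell+1}(U_\gamma)}^2
  + \|w_1\|_{H^{\ell}(U_\gamma)}^2 \big),
\end{equation*}
where $C$ depends only on the quantities listed in the theorem. The
sets $U_\gamma'$ cover $M$ and the sets $U_\gamma$ have bounded
overlap, so summing over $\gamma$ proves the result.
\end{proof}

\subsection{The uniform Shapiro-Lopatinski estimate}
For $x \in \pa M$, let $P_x$, $C_{0,x}$, and $C_{1,x}$ be the
principal parts of $P$, $e_0$, and $e_1(\pa_\nu^a + Q)$, with
coefficients frozen at $x$. They act on the inward half-space
$T_x^+M$. Let $|\cdot|_s$ be the homogeneous Sobolev seminorm of order
$s$ on that half-space or on its boundary. The following estimate is
the uniform Shapiro-Lopatinski regularity condition of
\cite[Section~6]{GN}.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm.main}, there is a constant
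$C$ such that, for all $x \in \pa M$, $1 \leq k \leq \ell$, and $w \in
\CIc(T_x^+M;E_x)$,
\begin{equation*}
  |w|_{k+1} \leq C \big( |P_x w|_{k-1} + |C_{0,x} w|_{k+1/2} + |C_{1,x}
  w|_{k-1/2} \big).
\end{equation*}
\end{corollary}

\begin{proof}
The frozen problems satisfy the assumptions of Theorem~\ref{thm.main}
on a Euclidean half-space, with bounds independent of $x$. Apply the
theorem, with $k$ in place of $\ell$, to $w(\lambda\, \cdot)$. Then
divide by $\lambda^{k+1-n/2}$ and let $\lambda \to \infty$.
\end{proof}

\subsection{A bound on the projections is needed}\label{ssec.example}
It is not enough that $F_0$ and $F_1$, each with its induced
connection, have bounded curvature. Let $M = \RR \times [0,\infty)$
with coordinates $(x,y)$, let $E = M \times \CC^2$, let $a$ be the
standard inner product, and let $Q = 0$ and $Q_1 = 0$. Choose a smooth
real function $\theta$ with $\theta(x) = kx$ for $|x - 3k| \leq 1$, $k
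= 1, 2, \ldots$. Put $F_1 \define \CC \cdot (1, e^{i\theta})$ and $F_0
\define F_1^\perp$. Both bundles are flat, since $\pa M$ has dimension
one.

The functions
\begin{equation*}
  z_k(x,y) \define \big( k^{-1} + y,\ k^{-1} e^{ikx - ky} \big)
\end{equation*}
are harmonic, and $z_k$ and $dz_k$ are bounded for $0 \leq y \leq 1$,
uniformly in $k$. For $y = 0$ and $|x - 3k| \leq 1$, we have $z_k \in
F_1$ and $\pa_y z_k \in F_0$. Let $\chi \in \CIc((-1,1))$ equal $1$
near $0$, and put $u_k \define \chi(x - 3k) \chi(y) z_k$. Then $u_k$
solves \eqref{eq.mixed} with $h_0 = 0$ and $h_1 = 0$, and
$\|Pu_k\|_{L^2} + \|u_k\|_{H^1}$ is bounded. However, $|\pa_x^2 z_k| =
k e^{-ky}$, so $\|u_k\|_{H^2}^2$ grows at least linearly in $k$. Thus
the $H^2$-estimate fails for this decomposition.

\begin{thebibliography}{99}

\bibitem{AGN1}
B.~Ammann, N.~Gro{\ss}e, and V.~Nistor, \emph{Well-posedness of the
  Laplacian on manifolds with boundary and bounded geometry}, Math.
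Nachr. \textbf{292} (2019), 1213--1237.

\bibitem{AGN3}
B.~Ammann, N.~Gro{\ss}e, and V.~Nistor, \emph{The strong Legendre
  condition and the well-posedness of mixed Robin problems on
  manifolds with bounded geometry}, arXiv:1810.06926.

\bibitem{CDN}
M.~Costabel, M.~Dauge, and S.~Nicaise, \emph{Corner singularities and
  analytic regularity for linear elliptic systems. Part I: Smooth
  domains}, preprint, 2010.

\bibitem{Folland}
G.~B. Folland, \emph{Introduction to partial differential equations},
second edition, Princeton University Press, 1995.

\bibitem{GN}
N.~Gro{\ss}e and V.~Nistor, \emph{Uniform Shapiro-Lopatinski
  conditions and boundary value problems on manifolds with bounded
  geometry}, Potential Anal. \textbf{53} (2020), 407--447;
arXiv:1703.07228.

\bibitem{GS}
N.~Gro{\ss}e and C.~Schneider, \emph{Sobolev spaces on Riemannian
  manifolds with bounded geometry: general coordinates and traces},
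Math. Nachr. \textbf{286} (2013), 1586--1613; arXiv:1301.2539.

\bibitem{Grubb}
G.~Grubb, \emph{Weakly semibounded boundary problems and sesquilinear
  forms}, Ann. Inst. Fourier (Grenoble) \textbf{23} (1973), no.~4,
145--194.

\bibitem{Kato}
T.~Kato, \emph{Perturbation theory for linear operators}, second
edition, Springer, 1976.

\bibitem{Lyko}
M.~Lyko, \emph{Uniformly elliptic boundary value problems},
dissertation, Universit\"at Greifswald; arXiv:2602.22748.

\bibitem{McLean}
W.~McLean, \emph{Strongly elliptic systems and boundary integral
  equations}, Cambridge University Press, 2000.

\bibitem{Mourgoglou}
M.~Mourgoglou, \emph{On the $L^p$-Neumann problem for divergence form
  elliptic equations in the upper half-space}, arXiv:2611.24808.

\bibitem{Nirenberg}
L.~Nirenberg, \emph{Remarks on strongly elliptic partial differential
  equations}, Comm. Pure Appl. Math. \textbf{8} (1955), 649--675.

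\bibitem{Schick}
T.~Schick, \emph{Manifolds with boundary and of bounded geometry},
Math. Nachr. \textbf{223} (2001), 103--120; arXiv:math/0001108.

\end{thebibliography}

\end{document}
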